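\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,a4wide}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\KZ}{KZ}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theointr}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{Modular branching properties for the Hecke algebras of $G\lowercase{(de,e,r)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Marin proved that an irreducible complex representation of $G(de,e,r+1)$ restricts to $G(de,e,r)$ with multiplicities at most 2. We prove this bound for the socle of the restriction of a simple module over any Hecke algebra of these groups. The parameters and the characteristic are arbitrary, and the characteristic may divide $e$. We compute all these multiplicities, and show that the optimal bound is 1 if $e$ divides $r$ or $r+1$, and 2 otherwise. For the exceptional groups, we extend Marin's bounds to all parameters in characteristic zero or large enough.

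\section{Introduction}

\subsection{Motivations}

Two results extend, in different directions, the absence of multiplicities in the branching rule of the symmetric groups. The first is the main theorem of Marin \cite{Ma}.

\begin{fact}
The restriction to $G(de,e,r)$ of an irreducible complex representation of $G(de,e,r+1)$ has multiplicities at most 2.
\end{fact}

The second concerns algebras which are not semisimple. There the composition multiplicities are unbounded, already for the symmetric groups, and branching rules describe the socle of the restriction.

\begin{fact}
For a Hecke algebra of $G(d,1,r+1)$ over an algebraically closed field, the restriction of a simple module to the Hecke algebra of $G(d,1,r)$ has a multiplicity free socle.
\end{fact}

This is due to Kleshchev (see \cite{Kl}) and to Grojnowski and Vazirani \cite{GV}, and the socle is described combinatorially in \cite{Ar2}. Hu \cite{Hu1} obtained the same conclusion for $D_{r+1}=G(2,2,r+1)$ in characteristic other than 2.

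Our purpose is to prove a statement containing both facts. The usual passage from $G(de,1,r)$ to $G(de,e,r)$ goes through an automorphism of order $e$, defined by a primitive $e$-th root of unity. Accordingly, the classifications of simple modules in \cite{GJ,Hu2} require the characteristic not to divide $e$. We do not make this assumption, and we find a second source of multiplicity 2 in the excluded characteristics.

\subsection{Main results}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$. Modules over Hecke algebras are assumed finite dimensional. A \emph{Hecke algebra} of a finite complex reflection group $W$ is the quotient of the group algebra over $k$ of its braid group by relations $\prod_{j=1}^{o}(\sigma-u_{\sigma,j})=0$, see \cite{BMR}. Here $\sigma$ runs over the braid reflections, $o$ is the order of the image of $\sigma$ in $W$, and the parameters $u_{\sigma,j}\in k^\times$ depend only on $j$ and on the conjugacy class of $\sigma$. The group algebra $kW$ is an example. A parabolic subgroup inherits its parameters from $W$.

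\begin{theointr}\label{A}
Let $d,e,r\geq 1$. Let $H$ be any Hecke algebra of $G(de,e,r+1)$ over $k$, and $H'$ the corresponding Hecke algebra of $G(de,e,r)$. For every simple $H$-module $M_0$ and every simple $H'$-module $N_0$,
$$
\dim\Hom_{H'}(N_0,M_0)\leq
\begin{cases}
1&\text{if $e$ divides $r$ or $r+1$,}\\
2&\text{otherwise.}
\end{cases}
$$
For every triple $(d,e,r)$ this bound is attained by the complex group algebra.
\end{theointr}

We deduce it from an exact rule, for which we need some notation. Let $q\in k^\times$. The affine Hecke algebra $\HH_n$ is generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and by commuting invertible elements $X_1,\dots,X_n$, with
$$
(T_i-q)(T_i+1)=0,\qquad T_iX_iT_i=qX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\neq i,i+1).
$$
We put $\HH_0=k$. The algebra $\HH_n$ is graded by $\deg T_i=0$, $\deg X_j=1$. For $e\geq0$, let $\HH_n^{(e)}$ be the sum of the components of degree in $e\Z$. As in Ram and Ramagge \cite{RR}, we view the Hecke algebras of $G(de,e,n)$ as quotients of $\HH_n^{(e)}$; this is recalled in section \ref{sectcount}. For $n\geq2$, the algebra $\HH_n^{(0)}$ is the Iwahori--Hecke algebra of the affine Coxeter group of type $\widetilde A_{n-1}$.

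For an $\HH_n$-module $M$ and $\gamma\in k^\times$, let $M^\gamma$ be the module obtained by multiplying the action of each $X_j$ by $\gamma$. For simple modules $N$ over $\HH_r$ and $M$ over $\HH_{r+1}$, we write $N\to M$ if $N$ embeds in $M$. The embedding is then unique up to a scalar, and we write $N\xrightarrow{x}M$ if $X_{r+1}$ acts on its image by $x$.

Suppose $q\neq1$. Then $M$ and $x$ determine $N$, which is denoted $\tilde e_xM$. We let $\eps_x(M)$ be the number of times that $\tilde e_x$ can be applied to $M$. A \emph{string} of $M$ is a sequence $(\eps_1,\dots,\eps_t)$ obtained as follows: choose $x_1$ with $\eps_1=\eps_{x_1}(M)>0$, replace $M$ by $\tilde e_{x_1}^{\,\eps_1}M$, and repeat until $\HH_0$ is reached. An arrow $N\xrightarrow{x}M$ is called \emph{double} if
\begin{itemize}
\item the integer $\eps=\eps_x(M)$ is neither $0$ nor $1$ in $k$, and
\item all the terms of a (possibly empty) string of $\tilde e_x^{\,\eps}M$ are $0$ in $k$.
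\end{itemize}
The choice of the string does not matter, by proposition \ref{local}. When $q=1$, no arrow is called double.

\begin{theointr}\label{B}
Let $q\in k^\times$, $e\geq0$ and $n,r\geq1$.
\begin{enumerate}
\item For a simple $\HH_n$-module $M$, let $s(M)$ be the number of $\gamma\in k^\times$ such that $M^\gamma\simeq M$, multiplied, if $q\neq1$ and $p>0$, by the largest power of $p$ dividing all the terms of a string of $M$. The restriction of $M$ to $\HH_n^{(e)}$ is a direct sum of $\gcd(e,s(M))$ pairwise non-isomorphic simple modules. Every simple $\HH_n^{(e)}$-module is a summand of such an $M$, which is unique up to $M\mapsto M^\gamma$ with $\gamma^e=1$.
\item Let $N_0$ and $M_0$ be simple modules over $\HH_r^{(e)}$ and $\HH_{r+1}^{(e)}$. Then $\Hom_{\HH_r^{(e)}}(N_0,M_0)\neq0$ if and only if they are summands of simple modules $N$ and $M$ with $N\to M$. For any such choice of $N$ and $M$, this space has dimension 2 if one of the following conditions holds, and dimension 1 otherwise:
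\begin{enumerate}
\item there is $\gamma\in k^\times$ with $\gamma^e=1$, $N^\gamma\to M$, $N^\gamma\not\simeq N$ and $M^\gamma\not\simeq M$;
\item $e=0$ in $k$, and the arrow $N\to M$ is double.
\end{enumerate}
If the dimension is 2, then $N_0=N$ and $M_0=M$.
\end{enumerate}
\end{theointr}

For an arbitrary finite complex reflection group $W$ and a parabolic subgroup $W'$, let $m(W,W')$ be the largest multiplicity in the restrictions to $W'$ of the irreducible complex representations of $W$.

\begin{theointr}\label{C}
There is an integer $p_0(W)$ with the following property. Assume that $p=0$, or that $p>p_0(W)$, or that $W$ is a Coxeter group and $m(W,W')=1$. Let $H$ be any Hecke algebra of $W$ over $k$, and $H'$ the corresponding one for $W'$. Then $\dim\Hom_{H'}(N,M)\leq m(W,W')$ for all simple modules $M$ over $H$ and $N$ over $H'$.
\end{theointr}

By \cite[Theorem 2]{Ma}, each irreducible $W$ has a maximal parabolic subgroup with $m(W,W')\leq2$, except that the bound is 3 for $G_{22}$ and $G_{27}$. Theorems \ref{A} and \ref{C} extend this to all Hecke algebras, apart from finitely many pairs $(W,p)$ with $W$ exceptional and $p>0$. We do not settle these remaining pairs, and our proof gives no explicit value of $p_0(W)$.

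\subsection{Modules and necklaces}

In \cite{Ma}, a representation is encoded by a necklace of partitions, and multiplicities are found by counting rotations. Here the rotations are the twists $N\mapsto N^\gamma$. We encode those for which $N^\gamma\to M$ as the roots of a polynomial $g_{N,M}$, which does not depend on $e$ and is introduced in section \ref{sectcliff}. The bound 2 comes from a quadratic equation for these roots. In section \ref{sectmain} we prove theorem \ref{B}, assuming a result on the multiple roots of $g_{N,M}$ which is established in section \ref{sectlocal}. Section \ref{sectcount} deduces theorem \ref{A}. Section \ref{sectother} proves theorem \ref{C} and is independent of the others.

\section{A general Clifford-type result}\label{sectcliff}

We need a form of graded Clifford theory which does not use roots of unity. Let $n\geq1$. For $\HH_n$-modules $U,V$ we put
$$
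E(U,V)=\Hom_{\HH_n^{(0)}}(U,V),\qquad z\varphi=X_1\varphi X_1^{-1}.
$$
Since $X_1$ normalizes $\HH_n^{(0)}$, this defines an automorphism $z$ of $E(U,V)$. Let $g_{U,V}$ be its characteristic polynomial. The component of degree $j$ of $\HH_n$ is $X_1^j\HH_n^{(0)}$, so that
\begin{equation}\label{comm}
h\varphi=(z^j\varphi)h\qquad\text{if }\deg h=j.
\end{equation}
It follows that
$$
\Hom_{\HH_n^{(e)}}(U,V)=\Ker(z^e-1),\qquad \Hom_{\HH_n}(U^\gamma,V)=\Ker(z-\gamma).
$$
Replacing $U$ by $U^\gamma$ replaces $z$ by $\gamma^{-1}z$, and twisting both $U$ and $V$ leaves $z$ unchanged. If the eigenspaces of $z$ have dimension at most 1, then $E(U,V)\simeq k[z]/(g_{U,V})$ and
\begin{equation}\label{gcd}
\dim\Hom_{\HH_n^{(e)}}(U,V)=\deg\gcd(g_{U,V},z^e-1).
\end{equation}

From now on, $s(M)$ denotes the integer defined by the next proposition. We check in section \ref{sectmain} that it has the value given in theorem \ref{B}.

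\begin{prop}\label{cliff}
Let $M$ be a simple $\HH_n$-module.
\begin{enumerate}
\item We have $g_{M,M}=z^{s(M)}-1$ for some $s(M)\geq1$. Over $\HH_n^{(e)}$, the module $M$ is a direct sum of $\gcd(e,s(M))$ pairwise non-isomorphic simple modules, cyclically permuted by $X_1$.
\item If a central element of degree $j$ does not kill $M$, then $s(M)$ divides $j$. In particular $s(M)$ divides $n$.
\item Every simple $\HH_n^{(e)}$-module is a summand of some simple $M$, unique up to $M\mapsto M^\gamma$ with $\gamma^e=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $U\subset M$ is a simple $\HH_n^{(e)}$-submodule, then $M=\sum_jX_1^jU$. Thus $M$ is semisimple over $\HH_n^{(e)}$, and $X_1$ permutes its isotypic components cyclically. Let $s_e$ be their number and $m$ their common length. Then $z$ is an algebra automorphism of $\End_{\HH_n^{(e)}}(M)\simeq\Mat_m(k)^{s_e}$ which permutes the factors cyclically. On the first factor, $z^{s_e}$ is the conjugation by some matrix. The fixed points of $z$ are identified with the centralizer of this matrix, which has dimension at least $m$. Schur's lemma forces $m=1$. For $e=0$ we find that $z$ is a cyclic permutation of a basis of $E(M,M)$, whence $g_{M,M}=z^{s_0}-1$. Then $s_e=\gcd(e,s_0)$ by \eqref{gcd}.

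(2) Such an element acts by a non-zero scalar, so $z^j=1$ on $E(M,M)$ by \eqref{comm}, while $z$ has order $s(M)$. This applies to $X_1\cdots X_n$.

(3) Let $U$ be a simple $\HH_n^{(e)}$-module. If $e>0$, it embeds in any simple quotient of the non-zero finite dimensional module $\HH_n\otimes_{\HH_n^{(e)}}U$. If $e=0$, we first extend $U$ to $\HH_n^{(n)}=\HH_n^{(0)}\otimes k[(X_1\cdots X_n)^{\pm1}]$. Finally, $M$ and $M'$ have a common summand if and only if $z$ has an eigenvalue $\gamma$ on $E(M,M')$ with $\gamma^e=1$, and such an eigenvalue means that $M^\gamma\simeq M'$.
\end{proof}

The following formula corresponds to \cite[Proposition 3.2]{Ma}.

\begin{prop}\label{formula}
Let $r\geq1$, let $N,M$ be simple modules over $\HH_r,\HH_{r+1}$, and let $N_0,M_0$ be simple summands of their restrictions to $\HH_r^{(e)},\HH_{r+1}^{(e)}$. Then
$$
\dim\Hom_{\HH_r^{(e)}}(N_0,M_0)=\frac{\dim\Hom_{\HH_r^{(e)}}(N,M)}{\gcd(e,s(N))\,\gcd(e,s(M))}.
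$$
\end{prop}

\begin{proof}
The space in the numerator is the direct sum of the spaces $\Hom_{\HH_r^{(e)}}(X_1^iN_0,X_1^jM_0)$, with $i$ taken modulo $\gcd(e,s(N))$ and $j$ modulo $\gcd(e,s(M))$. The operator $z$ maps the term $(i,j)$ onto the term $(i+1,j+1)$. The two moduli divide $r$ and $r+1$ respectively, so they are coprime and $z$ permutes the terms transitively.
\end{proof}

\section{Modules and necklaces}\label{sectmain}

We first recall the branching properties of $\HH_n$. The symmetric Laurent polynomials in the $X_j$ are central. They act on a simple module by evaluation at a multiset of $n$ elements of $k^\times$, called its \emph{central character}.

Assume $q\neq1$ and fix $x\in k^\times$. For an $\HH_n$-module $V$, let $\Delta_jV$ be the simultaneous generalized $x$-eigenspace of $X_{n-j+1},\dots,X_n$. This defines an exact functor to the modules over $\HH_{n-j}\otimes\HH_j\subset\HH_n$. The following results are in \cite{GV}; see also \cite[Chapters 4 and 5]{Kl} for an exposition in the degenerate case.
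\begin{itemize}
\item[(R1)] (Kato's theorem.) The $\HH_j$-module $L_j=L(x^j)$ induced from the character $X_i\mapsto x$ is simple, of dimension $j!$. It is the only simple module with central character $\{x,\dots,x\}$.
\item[(R2)] Let $M$ be a simple $\HH_n$-module with $\Delta_1M\neq0$. Then the $\HH_{n-1}$-module $\Delta_1M$ has a simple socle $\tilde e_xM$, and $M$ is determined by $x$ and $\tilde e_xM$.
\item[(R3)] For simple $M$, the integer $\eps=\eps_x(M)$ is the largest $j$ with $\Delta_jM\neq0$, and $\Delta_\eps M\simeq K\boxtimes L_\eps$ with $K=\tilde e_x^{\,\eps}M$.
\item[(R4)] If $K$ is simple with $\eps_x(K)=0$ and $U=K\boxtimes L_j$, then the natural map $U\to\Delta_j\Ind U$ is bijective. By exactness, this remains true for any $U$ all of whose composition factors are $K\boxtimes L_j$.
\end{itemize}

If $q=1$, then $\HH_n$ is the group algebra of $\Z\wr\Sym_n$. A simple module $M$ is induced from a \emph{necklace} $c_M$, which attaches to each $x\in k^\times$ a simple $k\Sym_{n_x}$-module $c_M(x)$, with $\sum n_x=n$. The $X_j$ act semisimply on $M$, and $c_{M^\gamma}(\gamma x)=c_M(x)$. The $x$-eigenspace of $X_n$ is obtained by restricting $c_M(x)$ to $\Sym_{n_x-1}$. So $\Hom_{\HH_{n-1}}(N,M)$ vanishes unless $c_N$ and $c_M$ differ at a single point $x$, and then it is $\Hom_{\Sym_{n_x-1}}(c_N(x),c_M(x))$. This space has dimension at most 1 by Kleshchev's branching theorem \cite[Chapter 11]{Kl}.

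Thus, for every $q$ and all simple $N,M$ over $\HH_r,\HH_{r+1}$, we have $\dim\Hom_{\HH_r}(N,M)\leq1$, and the label of an arrow $N\xrightarrow{x}M$ is determined by the central characters. In particular $g_{N,M}$ is the minimal polynomial of $z$ on $E(N,M)$, its roots are the $\gamma$ such that $N^\gamma\to M$, and \eqref{gcd} applies.

\begin{lemma}\label{labels}
Suppose $N\xrightarrow{x}M$ and $N^\gamma\xrightarrow{x'}M$. Then $x'=x$ if and only if $N^\gamma\simeq N$, and $x'=\gamma x$ if and only if $M^\gamma\simeq M$.
\end{lemma}

\begin{proof}
We have $N^\gamma\xrightarrow{\gamma x}M^\gamma$. Since an arrow determines its label, each isomorphism implies the corresponding equality. The converses follow from (R2) if $q\neq1$. Let $q=1$. If $x'=x$, the necklaces of $N$ and $N^\gamma$ agree outside $x$. If $x'=\gamma x$, those of $M$ and $M^\gamma$ agree outside $\gamma x$. A necklace and a rotation of it take each non-empty value the same finite number of times, so they cannot differ at exactly one point.
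\end{proof}

For $j\geq0$, let $j_p$ be the order of vanishing of $z^j-1$ at $z=1$ over $k$. Thus $0_p=\infty$, and for $j>0$ the integer $j_p$ is the largest power of $p$ dividing $j$ (or 1 if $p=0$). The next result is proved in section \ref{sectlocal}.

\begin{prop}\label{local}
Let $M$ be a simple $\HH_n$-module, $n\geq1$.
\begin{enumerate}
\item If $q=1$, then $s(M)_p=1$. If $q\neq1$, then $s(M)_p=\min_i(\eps_i)_p$ for every string $(\eps_i)$ of $M$.
\item If $n\geq2$ and $N\to M$, the multiplicity of $1$ as a root of $g_{N,M}$ is $2$ if the arrow is double, and $s(N)_p\,s(M)_p$ otherwise.
\end{enumerate}
\end{prop}

We can now determine $g_{N,M}$. The first assertion below is a form of the symmetry breaking of \cite[\S2]{Ma}.

\begin{theo}\label{poly}
Let $r\geq1$, and let $N\xrightarrow{x}M$ be simple modules over $\HH_r$ and $\HH_{r+1}$. Then $s(N)=1$ or $s(M)=1$, and exactly one of the following holds:
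\begin{itemize}
\item[(i)] $g_{N,M}=z^{s(N)s(M)}-1$, and the arrow is not double;
\item[(ii)] $s(N)=s(M)=1$ and $g_{N,M}=(z-1)(z-\gamma)$ for some $\gamma\in k^\times$.
\end{itemize}
In case (ii), $\gamma=1$ if and only if the arrow is double.
\end{theo}

\begin{proof}
Let $a$ and $b$ be the scalars by which $\sum_{i\leq r}X_i$ and $\sum_{i<j\leq r}X_iX_j$ act on $N$. The analogous central elements of $\HH_{r+1}$ act on $M$ by $a+x$ and $b+ax$. By proposition \ref{cliff}(2), $a\neq0$ implies $s(N)=1$, and $a+x\neq0$ implies $s(M)=1$. As $x\neq0$, this proves the first assertion.

Let $y$ be the operator $\varphi\mapsto X_{r+1}\varphi$ on $E(N,M)$. It commutes with $z$. Composing $\varphi$ with the two central elements of $\HH_{r+1}$ and using \eqref{comm}, we obtain
\begin{equation}\label{two}
az+y=a+x,\qquad bz^2+ayz=b+ax.
\end{equation}
Eliminating $y$ gives
\begin{equation}\label{quad}
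(z-1)\bigl((b-a^2)z+b+ax\bigr)=0\qquad\text{on }E(N,M).
\end{equation}

Suppose $a(a+x)\neq0$. Then $s(N)=s(M)=1$. The polynomial in \eqref{quad} is not zero, because $(b+ax)-(b-a^2)=a(a+x)$. It is a multiple of $g_{N,M}$, which is therefore $z-1$ or $(z-1)(z-\gamma)$. By proposition \ref{local}(2), $g_{N,M}=(z-1)^2$ exactly when the arrow is double. This settles the case.

Suppose now $a(a+x)=0$. Then the arrow is not double. Otherwise, let $\eps=\eps_x(M)$, and let $(\eps_i)$ be a string of $\tilde e_x^{\,\eps}M$ with labels $x_i$. We would have $a+x=\eps x+\sum\eps_ix_i=\eps x\neq0$ and $a=(\eps-1)x\neq0$.

If $a=0$, then $s(M)=1$, and $y=x$ by \eqref{two}. By lemma \ref{labels}, the roots of $g_{N,M}$ are exactly the $\gamma$ with $N^\gamma\simeq N$, that is, the roots of $z^{s(N)}-1$. The multiplicity of such a root is that of 1 in $g_{N^\gamma,M}=g_{N,M}$, namely $s(N)_p$. Hence $g_{N,M}=z^{s(N)}-1$.

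If $a+x=0$, then $s(N)=1$ and $y=xz$. By lemma \ref{labels}, the roots are exactly the $\gamma$ with $M^\gamma\simeq M$. The multiplicity of such a root is that of 1 in $g_{N^\gamma,M}=g_{N^\gamma,M^\gamma}=g_{N,M}$, namely $s(M)_p$. Hence $g_{N,M}=z^{s(M)}-1$.
\end{proof}

Equation \eqref{quad} also shows that, in case (ii), $\gamma=(b+ax)/(a^2-b)$. So there is at most one rotation to test in condition (a) of theorem \ref{B}.

\begin{proof}[Proof of theorem \ref{B}]
The $\gamma$ with $M^\gamma\simeq M$ are the $s(M)/s(M)_p$ distinct roots of $z^{s(M)}-1$. Part (1) therefore follows from propositions \ref{cliff} and \ref{local}(1).

For (2), choose simple modules $N,M$ containing $N_0,M_0$. By \eqref{gcd} and proposition \ref{formula}, the required dimension is
$$
\frac{\deg\gcd(g_{N,M},z^e-1)}{\gcd(e,s(N))\,\gcd(e,s(M))}.
$$
It is non-zero if and only if $N^\gamma\to M$ for some $\gamma$ with $\gamma^e=1$, and such an $N^\gamma$ still contains $N_0$. Assume then $N\to M$.

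In case (i) of theorem \ref{poly} the quotient is 1. Every root of $g_{N,M}$ then fixes $N$ or $M$, and the arrow is not double, so neither (a) nor (b) holds. In case (ii) we have $N_0=N$ and $M_0=M$. The quotient is 2 if $(z-1)(z-\gamma)$ divides $z^e-1$, and 1 otherwise. This divisibility means either that $\gamma\neq1$ and $\gamma^e=1$, which is (a), or that $\gamma=1$ and $e=0$ in $k$, which is (b).
\end{proof}

\section{A counting lemma on necklaces}\label{sectcount}

The interval of consecutive pearls in the next proof is the one found in \cite[Lemma 4.1]{Ma}. We read it off the central character.

\begin{lemma}\label{count}
If $e\geq1$ and one of the conditions (a), (b) of theorem \ref{B} holds, then $e$ divides neither $r$ nor $r+1$.
\end{lemma}

\begin{proof}
In case (b), $p$ divides $e$, and $r+1\equiv\eps\not\equiv0,1\pmod p$.

In case (a), write $N\xrightarrow{x}M$ and $N^\gamma\xrightarrow{x'}M$, and let $u$ be the order of $\gamma$, a divisor of $e$. View the central character $c$ of $M$ as an element of the group ring $\Z[k^\times]$. Then $[\gamma](c-[x])=c-[x']$, that is,
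$$
(1-[\gamma])\,c=[x']-[\gamma x].
$$
The coefficients of the left side sum to zero on each coset of $\langle\gamma\rangle$. So $\gamma x=\gamma^jx'$ for some $0\leq j<u$, and $j\neq0,1$ by lemma \ref{labels}. The element $c-\sum_{i=0}^{j-1}[\gamma^ix']$ is invariant under $\gamma$. The sum $r+1-j$ of its coefficients is therefore a multiple of $u$, and $u$ divides neither $r$ nor $r+1$.
\end{proof}

We now recall the relation between $\HH_n^{(e)}$ and $G(de,e,n)$, due to Ariki \cite{Ar1} (see also \cite{RR,Ro}), in a form which is valid for all $p$. Let $B=\langle X_1,T_1,\dots,T_{n-1}\rangle$ be the Artin group of type $B_n$, so that $\HH_n$ is the quotient of $kB$ by the quadratic relation. By \cite[\S3]{BMR}, the subgroup $B^{(e)}$ of elements of degree in $e\Z$ is the braid group of $G(de,e,n)$ if $d>1$. For $d=1$ one adds the relation $X_1^e=1$.

Let $f(t)$ be monic of degree $d$ with $f(0)\neq0$, and take $f=t-1$ if $d=1$. The ideal of $kB$ generated by $(T_1-q)(T_1+1)$ and $f(X_1^e)$ meets $kB^{(e)}$ in the ideal generated by their conjugates under the powers of $X_1$. These are the Hecke relations. So the image of $\HH_n^{(e)}$ in $\HH_n/(f(X_1^e))$ is a Hecke algebra of $G(de,e,n)$, compatibly with the inclusions $\HH_r\subset\HH_{r+1}$. Its simple modules are the summands of the simple $\HH_n$-modules killed by $f(X_1^e)$. Up to rescaling the generators, every Hecke algebra of $G(de,e,n)$ is of this form, unless $n=2$ and $e$ is even. In that case $T_1$ and $T_1'=X_1^{-1}T_1X_1$ may have different parameters.

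\begin{proof}[Proof of theorem \ref{A}]
The upper bounds follow from theorem \ref{B} and lemma \ref{count}, unless $r=1$ and $e$ is even.

In that case $G(de,e,2)$ has an abelian subgroup of index 2. Its generic Hecke algebra is free of rank $|G(de,e,2)|$ over the ring of parameters \cite{BMR}. By Tits' deformation theorem it embeds in a product of matrix algebras of size at most 2, so it satisfies the standard polynomial identity of degree 4. So does its specialization $H$, whence $\dim M_0\leq2$ by the theorems of Burnside and Amitsur--Levitzki. It remains to exclude multiplicity 2 when $e=2$. Then $S=X_1^2$, which generates $H'$, would act by a scalar on the two-dimensional module $M_0$. The braid relation $ST_1'T_1=T_1ST_1'$ would make the actions of all the generators commute, contradicting simplicity.

The bound 1 is attained by the trivial representations. Suppose $r+1=me+j$ with $2\leq j\leq e-1$. Take $k=\C$, $q=1$, $f=t^d-1$, and $\gamma$ of order $e$. Let $c_M$ carry the trivial representation of $\Sym_{m+1}$ at $1,\gamma,\dots,\gamma^{j-1}$, and that of $\Sym_m$ at the other powers of $\gamma$. Restricting the pearl at $x=\gamma^{j-1}$ gives a module $N$, and restricting the pearl at $x'=1$ gives $N^\gamma$. Since $x'\neq x$ and $x'\neq\gamma x$, condition (a) holds by lemma \ref{labels}, and the multiplicity is 2.
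\end{proof}

Condition (b) also occurs for these finite dimensional algebras. Let $q\neq1$, let $p$ be a prime not dividing $r(r+1)$, and let $e\geq r+1$ be a power of $p$. The module $L(1^{r+1})$ is killed by $(X_1-1)^{r+1}$, hence by $X_1^e-1$, and the arrow $L(1^r)\to L(1^{r+1})$ is double. This gives multiplicity 2 for $G(e,e,r+1)$, although 1 is the only $e$-th root of unity in $k$.

\section{Necklaces with repeated pearls}\label{sectlocal}

This section proves proposition \ref{local}. If $q=1$, then $X_1$ acts semisimply on simple modules. So $z$ is semisimple on $E(M,M)$ and on $E(N,M)$. As its eigenspaces are lines, $g_{M,M}$ and $g_{N,M}$ have simple roots, which is the assertion. From now on $q\neq1$.

\subsection{Infinitesimal rotations}

Let $R_l=k[z]/(z-1)^l$ for $l\geq1$. For a module $U$ over a $\Z$-graded algebra, let $U[l]=U\otimes R_l$, where an element $h$ of degree $j$ acts by $h\otimes z^j$. This is a truncated analogue of the affinizations used in \cite{KKK}. It has a filtration with $l$ factors isomorphic to $U$. The dimension of $\Hom(U[l],V)$ is non-decreasing in $l$, and we put
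$$
\nu(U,V)=\lim_{l\to\infty}\dim\Hom(U[l],V).
$$

Over $\HH_n$ with $n\geq1$, the formula $\Phi(v\otimes P(z))=(P(z)\varphi)(v)$ identifies the morphisms $\Phi:U[l]\to V$ with the $\varphi\in E(U,V)$ killed by $(z-1)^l$, by \eqref{comm}. So $\nu(U,V)$ is the multiplicity of 1 as a root of $g_{U,V}$. In particular $\nu(M,M)=s(M)_p$ for simple $M$. Over $\HH_0$ we have $\nu(k,k)=\infty$, and the same formula holds if we set $s(k)=0$.

\begin{lemma}\label{tensor}
If $\Hom(U,V)$ and $\Hom(U',V')$ have dimension 1, then
$$\nu(U\boxtimes U',V\boxtimes V')=\min\bigl(\nu(U,V),\nu(U',V')\bigr).$$
\end{lemma}

\begin{proof}
The socle of the $R_l$-module $\Hom(U[l],V)$ is $\Hom(U,V)$, so this module is isomorphic to some $R_a$. Likewise $\Hom(U'[l],V')\simeq R_b$. Now $(U\boxtimes U')[l]$ is the cokernel of $z\otimes1-1\otimes z$ on $U[l]\boxtimes U'[l]$. Its morphisms to $V\boxtimes V'$ thus form the kernel of $z\otimes1-1\otimes z$ on $R_a\otimes R_b$. This kernel has the dimension of the cokernel $R_a\otimes_{k[z]}R_b$, which is $\min(a,b)$.
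\end{proof}

\begin{lemma}\label{reduce}
Let $N$ be a simple $\HH_n$-module, $j=\eps_x(N)$, and let $V$ be an $\HH_n$-module with socle isomorphic to $N$. Then $\nu(N,V)=\nu(\Delta_jN,\Delta_jV)$.
\end{lemma}

\begin{proof}
Let $A=N[l]$. Since $z-1$ is nilpotent, $\Delta_jA=(\Delta_jN)[l]$. Consider the natural map $\pi:\Ind\Delta_jA\to A$. By (R3) and (R4), $\Delta_j\pi$ is bijective, so $\Delta_j$ kills the kernel and the cokernel of $\pi$. All the composition factors of $A$ are isomorphic to $N$, and $\Delta_jN\neq0$, hence $\pi$ is onto. Every non-zero submodule of $V$ contains $N$, hence is not killed by $\Delta_j$. Therefore every morphism $\Ind\Delta_jA\to V$ vanishes on $\Ker\pi$, and
$$
\Hom(A,V)=\Hom(\Ind\Delta_jA,V)=\Hom(\Delta_jA,\Delta_jV).
$$
We conclude by letting $l$ grow.
\end{proof}

\subsection{When all the pearls coincide}

\begin{lemma}\label{kato}
For $j\geq0$ we have $\nu(L_j,L_j)=j_p$ and, over $\HH_j$,
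$$
\nu(L_j,L_{j+1})=
\begin{cases}
j_p&\text{if $j=0$ in $k$,}\\
(j+1)_p&\text{if $j+1=0$ in $k$,}\\
2&\text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
Over $\HH_0$ both numbers are infinite, so we assume $j\geq1$. The algebra $\HH_j$ is free of rank $(j!)^2$ over the ring $Z$ of symmetric Laurent polynomials. Let $\mathfrak m$ be the annihilator of $L_j$ in $Z$. By (R1) and a dimension count, $\HH_j/\mathfrak m\HH_j=\End_k(L_j)$. For $c\geq1$, lifting matrix units gives a morphism of $Z$-algebras
$$
\Mat_{j!}(Z/\mathfrak m^c)\longrightarrow\HH_j/\mathfrak m^c\HH_j.
$$
It is onto by Nakayama's lemma, hence bijective by comparing ranks. Fix $l$, and take $c$ so large that $\mathfrak m^c$ kills $L_j[l]$ and $L_{j+1}$. If $\eta$ is a diagonal matrix unit, then $V\mapsto\eta V$ is an equivalence with the category of $Z/\mathfrak m^c$-modules, and it divides dimensions by $j!$. We describe the action of $Z$ on a module through that of the coefficients of $Q(t)=\prod_{i\leq j}(t-X_i)$.

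The module $\eta L_j$ is $k$, with $Q(t)=(t-x)^j$. The module $\eta L_j[l]$ is a direct summand of dimension $l$ of a free $R_l$-module. So it is $R_l$, with $Q(t)=(t-xz)^j$. On $D=\eta L_{j+1}$, which has dimension $j+1$, the operator $y=X_{j+1}$ satisfies
$$
Q(t)(t-y)=(t-x)^{j+1}.
$$
This identity shows that $Z$ and $k[y]$ have the same image in $\End_k(D)$. The socle of $D$ is simple by (R2), so $D\simeq k[y]/(y-x)^{j+1}$. In particular $D$ is isomorphic to its $k$-linear dual, and $\Hom_Z(R_l,D)$ is dual to $R_l\otimes_ZD$. Similarly $\Hom_Z(R_l,k)$ is dual to $R_l\otimes_Zk$.

Put $w=t-x$ and $u=x(z-1)$, so that $R_l=k[u]/(u^l)$. Then $R_l\otimes_Zk$ is the quotient of $R_l$ by the coefficients in $w$ of $(w-u)^j-w^j$. This polynomial has $u$-adic valuation $j_p$, which proves the first formula.

Next, $R_l\otimes_ZD$ is the quotient of $R_l[y]$ defined by the polynomial identity
$$
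(t-xz)^j(t-y)=(t-x)^{j+1}.
$$
Indeed, this identity implies $(y-x)^{j+1}=0$, by setting $t=y$, and then the equality of the two values of $Q(t)$, by cancelling $t-y$. Comparing the coefficients of $w^j$ gives $y-x=-ju$. Hence $\nu(L_j,L_{j+1})$ is the $u$-adic valuation of
$$
(w-u)^j(w+ju)-w^{j+1}=-\binom{j+1}{2}u^2w^{j-1}+O(u^3).
$$
If $j=0$ in $k$, this polynomial is $w((w-u)^j-w^j)$, of valuation $j_p$. If $j+1=0$ in $k$, it is $(w-u)^{j+1}-w^{j+1}$, of valuation $(j+1)_p$. Otherwise $\binom{j+1}{2}\neq0$ in $k$, and the valuation is 2.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of proposition \ref{local}]
Let $\eps=\eps_x(M)>0$ and $K=\tilde e_x^{\,\eps}M$. We apply lemma \ref{reduce} with both modules equal to $M$. Together with (R3) and lemmas \ref{tensor} and \ref{kato}, it gives
\begin{equation}\label{rec}
s(M)_p=\min\bigl(s(K)_p,\eps_p\bigr).
\end{equation}
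Part (1) follows by induction. In particular, the terms of a string of $K$ all vanish in $k$ if and only if $s(K)_p\geq2$.

Let $N=\tilde e_xM$. Among the generalized eigenspaces of $X_n$ on $M$, only $\Delta_1M$ has a submodule isomorphic to $N$. The others receive no non-zero morphism from $N[l]$, so $\nu(N,M)=\nu(N,\Delta_1M)$. By (R2), lemma \ref{reduce} applies to $V=\Delta_1M$, with $j=\eps-1$. We have $\Delta_{\eps-1}N=K\boxtimes L_{\eps-1}$ and $\Delta_{\eps-1}V=K\boxtimes L_\eps$. Lemma \ref{tensor}, and \eqref{rec} for $N$ (which is trivial if $\eps=1$), give
$$
\nu(N,M)=\min\bigl(s(K)_p,\nu(L_{\eps-1},L_\eps)\bigr),\qquad
s(N)_p=\min\bigl(s(K)_p,(\eps-1)_p\bigr).
$$
We now use lemma \ref{kato}. If $\eps=1$ in $k$, then $\nu(N,M)=s(N)_p$ and $s(M)_p=1$. If $\eps=0$ in $k$, then $\nu(N,M)=s(M)_p$ and $s(N)_p=1$. Otherwise $s(N)_p=s(M)_p=1$ and $\nu(N,M)=\min(s(K)_p,2)$, which is 2 if the arrow is double and 1 if it is not.
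\end{proof}

\section{Other reflection groups}\label{sectother}

We prove theorem \ref{C}. We use the freeness theorem, conjectured in \cite{BMR}, by which every Hecke algebra of $W$ has dimension $|W|$; see \cite{Ts} and the references there.

\subsection{Characteristic zero or large}

We adapt the use of standard filtrations in the branching from $GL_n$ to $GL_{n-1}$, see \cite{BKS}. Let first $k=\C$. Passing to contragredient representations of the braid groups inverts the parameters and reverses morphisms. So it is enough to bound $\dim\Hom_{H'}(M,N)$.

After rescaling the generators, $H$ and $H'$ are the Hecke algebras attached to the categories $\mathcal O$ and $\mathcal O'$ of rational Cherednik algebras of $W$ and $W'$. These categories have standard objects $\Delta(\lambda)$ and $\Delta'(\mu)$, indexed by the irreducible representations of $W$ and $W'$, with pairwise distinct simple heads $L(\lambda)$ and $L'(\mu)$. We use the following results.
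\begin{itemize}
\item The functor $\KZ$ identifies the category of $H$-modules with the quotient of $\mathcal O$ by the Serre subcategory of torsion objects, and likewise for $H'$ \cite[Theorem 5.14]{GGOR}.
\item There is an exact functor $\Res:\mathcal O\to\mathcal O'$ with a right adjoint $\Ind$ \cite{BE}. The functors $\KZ$ intertwine them with restriction and coinduction of Hecke modules \cite[\S2]{Sh}. In particular $\Ind$ preserves torsion objects.
\item The object $\Res\Delta(\lambda)$ has a standard filtration in which $\Delta'(\mu)$ occurs $[\lambda|_{W'}:\mu]$ times (\cite[Proposition 1.9]{Sh}, \cite[Proposition 3.14]{BE}).
\end{itemize}
Write $M=\KZ L(\lambda)$ and $N=\KZ L'(\mu)$. If $T\in\mathcal O'$ is torsion, then $\Hom(\Res L(\lambda),T)=\Hom(L(\lambda),\Ind T)=0$. So $\Res L(\lambda)$ has no non-zero torsion quotient, while $L'(\mu)$ has no non-zero torsion subobject. The morphisms between them are thus unchanged in the quotient category, and
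$$
\Hom_{H'}(M,N)=\Hom_{\mathcal O'}(\Res L(\lambda),L'(\mu))\hookrightarrow\Hom_{\mathcal O'}(\Res\Delta(\lambda),L'(\mu)).
$$
By the standard filtration, the last space has dimension at most $[\lambda|_{W'}:\mu]\leq m(W,W')$.

The braid groups are finitely presented, and simple modules have dimension at most $|W|$. So, for fixed $W$ and $W'$, the assertion that the bound holds for all parameters and all simple modules is a first order sentence in the language of fields. By the Lefschetz principle it holds over all algebraically closed fields of characteristic zero or large enough. As $W$ has finitely many parabolic subgroups, this provides $p_0(W)$.

\subsection{Multiplicity free pairs of Coxeter groups}

Let $W$ be a Coxeter group with $m(W,W')=1$, and let $p$ be arbitrary. We may assume that $W'$ is a standard parabolic subgroup. We use Gelfand's trick for the anti-involution $*:T_w\mapsto T_{w^{-1}}$ of $H$.

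The complex functions on $W$ which are invariant under $W'$-conjugation are spanned by the functions $w\mapsto\operatorname{tr}(\varphi\rho(w))$, where $\rho$ is irreducible and $\varphi\in\End_{W'}(\rho)$. The representations of $W$ and $W'$ are real orthogonal, and $\rho|_{W'}$ is multiplicity free. So $\varphi$ is a linear combination of orthogonal projections, and these functions are invariant under inversion. Hence each $w\in W$ is $W'$-conjugate to $w^{-1}$.

By a theorem of He \cite[\S3]{He}, every element of $W$ can be brought to one of minimal length in its $W'$-conjugacy class, by conjugations by simple reflections of $W'$ which do not increase the length. Moreover, two minimal elements $w,w'$ of a class are strongly conjugate under $W'$, so that $T_w$ and $T_{w'}$ are conjugate under a unit of $H'$. The first assertion and the quadratic relations show that $H/[H',H]$ is spanned by the $T_w$ with $w$ minimal in its class. The second, applied to $w$ and $w^{-1}$, then gives
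\begin{equation}\label{star}
h^*\equiv h\pmod{[H',H]}\qquad\text{for all }h\in H.
\end{equation}

By \eqref{star}, a simple $H$-module $M$ has the same character as its dual with respect to $*$, so they are isomorphic. Thus $M$ carries a non-degenerate bilinear form for which $h^*$ is adjoint to $h$. The same argument for the pair $(W',W')$ shows that $N$ is self-dual. Let $\varphi\in\End_{H'}(M)$, with adjoint $\varphi^\dagger$. The linear form $h\mapsto\operatorname{tr}(\varphi h)$ vanishes on $[H',H]$, so
$$
\operatorname{tr}(\varphi h)=\operatorname{tr}(\varphi h^*)=\operatorname{tr}(\varphi^\dagger h)\qquad\text{for all }h\in H.
$$
Burnside's theorem gives $\varphi=\varphi^\dagger$, and so $\Ker\varphi=(\operatorname{Im}\varphi)^\perp$.

Let $N_1,N_2$ be $H'$-submodules of $M$ isomorphic to $N$. Then $M/N_2^\perp$ is dual to $N_2$, hence isomorphic to $N_1$. This gives $\varphi\in\End_{H'}(M)$ with kernel $N_2^\perp$ and image $N_1$. Therefore $N_1=N_2$, and $\dim\Hom_{H'}(N,M)\leq1$. This completes the proof of theorem \ref{C}.

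\begin{thebibliography}{GGOR}

\bibitem[Ar1]{Ar1} S. Ariki, \emph{Representation theory of a Hecke algebra of $G(r,p,n)$}, J. Algebra 177 (1995).

\bibitem[Ar2]{Ar2} S. Ariki, \emph{Proof of the modular branching rule for cyclotomic Hecke algebras}, J. Algebra 306 (2006), arXiv:math/0511552.

\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), arXiv:0803.3639.

\bibitem[BMR]{BMR} M. Brou\'e, G. Malle, R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998).

\bibitem[BKS]{BKS} J. Brundan, A. Kleshchev, I. Suprunenko, \emph{Semisimple restrictions from $GL(n)$ to $GL(n-1)$}, J. Reine Angew. Math. 500 (1998).

\bibitem[GJ]{GJ} G. Genet, N. Jacon, \emph{Modular representations of cyclotomic Hecke algebras of type $G(r,p,n)$}, Int. Math. Res. Not. (2006), arXiv:math/0409297.

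\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. 154 (2003).

\bibitem[GV]{GV} I. Grojnowski, M. Vazirani, \emph{Strong multiplicity one theorems for affine Hecke algebras of type A}, Transform. Groups 6 (2001).

\bibitem[He]{He} X. He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007).

\bibitem[Hu1]{Hu1} J. Hu, \emph{Branching rules for Hecke algebras of type $D_n$}, Math. Nachr. 280 (2007), arXiv:math/0512206.

\bibitem[Hu2]{Hu2} J. Hu, \emph{The number of simple modules for the Hecke algebras of type $G(r,p,n)$}, with an appendix by X. Cui, J. Algebra 321 (2009), arXiv:math/0601572.

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara, M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

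\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[Ma]{Ma} I. Marin, \emph{Branching properties for the groups $G(de,e,r)$}, J. Algebra 323 (2010); numbering as in arXiv:0711.1845.

\bibitem[RR]{RR} A. Ram, J. Ramagge, \emph{Affine Hecke algebras, cyclotomic Hecke algebras and Clifford theory}, arXiv:math/0401322.

\bibitem[Ro]{Ro} S. Rostam, \emph{Cyclotomic quiver Hecke algebras and Hecke algebra of $G(r,p,n)$}, arXiv:1609.08908.

\bibitem[Sh]{Sh} P. Shan, \emph{Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), arXiv:0811.4549.

\bibitem[Ts]{Ts} S. Tsuchioka, \emph{BMR freeness for icosahedral family}, Exp. Math. 29 (2020).

\end{thebibliography}

\end{document}
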